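# A Greedy Proof That Minimax Filters Are Bayesian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider causal estimation of a continuous-time signal whose law is known only to lie in a given class. No and Weissman asserted that the minimax regret is achieved by a Bayesian filter and that, for the Gaussian and Poisson channels, it equals a channel capacity. We give an elementary proof that uses no minimax theorem and no mismatched-estimation identity. The prior is built by repeatedly adding a little mass to a source whose regret is too large. Each addition raises the Bayes regret, so only finitely much mass can be added, and Fatou's lemma completes the argument.

The regret-capacity theorem and the description of the minimax filter follow as originally stated, and without tightness. The theorem for general losses is false as printed: finite mixtures do not suffice, and the minimum need not be attained. We give two counterexamples, prove the corrected statement, and give conditions for attainment.

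## I. Introduction

Duncan [2] identified the causal estimation error in the Gaussian channel with the mutual information between input and output. The Poisson channel obeys a parallel identity [3], [4]. Weissman [5] and Atar and Weissman [6] showed that the cost of filtering with the wrong prior is a relative entropy, which connects minimax filtering with universal source coding.

No and Weissman [1] developed this connection. Their Theorem 1 reduces minimax filtering under a general loss to a choice of prior. Their Theorems 2 and 3 identify the value and the prior for the two channels above. The proofs use Prohorov's theorem, two applications of Sion's minimax theorem, and the mismatch identities. Tsang [7] obtained the two-channel results, in a quantum setting, by combining a mismatch identity with the redundancy-capacity theorem [8]. That route is short, but it leaves the minimax step to the cited theorem and does not cover general losses.

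In this paper the minimax step is proved directly, from one inequality and a bound on total mass. The ingredients have precedents.

- Perturbing a prior by a point mass is the standard way to study an optimal prior; see Kemperman [9] and Grünwald and Dawid [10].
- Iterative schemes that add weight to a worst case appear in [11], [12].
- The termination argument resembles the perceptron bound [13].
- Ryabko [14] used a different greedy construction to show that countable mixtures are minimax for asymptotic logarithmic loss.

Our contribution is to use decreasing step sizes under a single mass bound. The priors then increase to a limit, and no compactness is required.

Section II describes the setting and Section III states the results. Section IV contains the proofs, Section V the counterexamples, and Section VI concludes.

## II. Problem Setting

The right-continuous input $X^T=\{X_t,\,0\le t\le T\}$ takes values in a closed set $\mathcal X\subset\mathbb R$. Its law belongs to $\mathcal P=\{P_\theta:\theta\in\Lambda\}$, and a known channel produces the output $Y^T$. Let $J$ be the closed interval $\operatorname{conv}\mathcal X$. As in [1], all functions are taken to be measurable, and the nonnegative loss $l$ satisfies:

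- **(P1)** $l(x,\cdot)$ is convex and lower semicontinuous.
- **(P2)** For every integrable $\mathcal X$-valued $X$, the mean $\mathbb EX$ minimizes $a\mapsto\mathbb E\,l(X,a)$.
- **(P3)** For some symbol $\hat x_0$ and every $\theta$, $\ \mathbb E_\theta\int_0^T\big(|X_t|+l(X_t,\hat x_0)\big)dt<\infty$.

The first moment in (P3) makes the matched filter exist. The loss is finite, except that we allow $l(x,a)=\infty$ when $a$ is an endpoint of $J$.

Let $\tau$ be uniform on $[0,T]$ and independent of everything else, and put $\xi=X_\tau$ and $Z=(\tau,Y^\tau)$. A filter is a function $f$ of $Z$, with causal mean loss

$$\operatorname{cml}(\theta,f)=T\,\mathbb E_\theta\, l(\xi,f(Z)).$$

The Bayesian filter of a law $Q$ is $f_Q=\mathbb E_Q[\xi\mid Z]$, that is, $\mathbb E_Q[X_t\mid Y^t]$. We write $f_\theta$ for $f_{P_\theta}$.

The filter $f_Q$ is defined only $Q$-almost surely. It is therefore determined under $P_\theta$ only if the law of $Z$ under $P_\theta$ is absolutely continuous with respect to its law under $Q$. Infima over Bayesian filters will range over those determined under every $P_\theta$. For even one such filter to exist, the following condition, tacit in [1], is necessary, and we assume it.

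- **(D)** The laws of $Z$ under the $P_\theta$ have densities $p_\theta$ with respect to one probability measure $\mu$.

Two models are of special interest.

1. *Gaussian channel:* $dY_t=X_t\,dt+dW_t$, with $l(x,a)=\frac12(x-a)^2$.
2. *Poisson channel:* $Y^T$ is a Poisson process of intensity $X^T\ge0$, with $l(x,a)=x\log(x/a)-x+a$.

In both, finiteness of the loss in (P3) implies finiteness of the first moment. It also implies (D), since the outputs are dominated by Wiener measure and the unit-rate Poisson law respectively.

## III. Main Results

### A. Minimax Causal Estimation Criterion

Define

$$R(\theta,f)=\operatorname{cml}(\theta,f)-\operatorname{cml}(\theta,f_\theta)\ge0,\qquad \operatorname{minimax}(\Lambda)=\inf_f\sup_\theta R(\theta,f).$$

A *weight* is a finite measure $w$ on $\Lambda$, with total mass $|w|$. A *prior* is a weight of mass one. The Bayes regret of $w$, and its largest value over finitely supported priors, are

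$$r(w)=\inf_f\int R(\theta,f)\,w(d\theta),\qquad C=\sup\{r(w): w\text{ a finitely supported prior}\}.$$

Let $f_w$ be the Bayesian filter of the mixture $|w|^{-1}\int P_\theta\,w(d\theta)$. For countably supported $w$, Bayes' rule gives

$$f_w=\frac{\sum_\theta w(\theta)\,p_\theta f_\theta}{\sum_\theta w(\theta)\,p_\theta}.\tag{1}$$

If $\xi$ is not integrable under the mixture, we take (1) as the definition, provided the numerator converges absolutely almost everywhere. Finally, $\overline{\mathcal Q}$ denotes the weakly closed convex hull of $\mathcal P$. It contains every countable mixture.

### B. Statement of Results

**Theorem 1.** *We have*

$$\operatorname{minimax}(\Lambda)=C=\inf_{Q\in\overline{\mathcal Q}}\ \sup_{\theta\in\Lambda}R(\theta,f_Q).\tag{2}$$

*The infimum is unchanged if $Q$ is restricted to countable mixtures of the $P_\theta$.*

**Theorem 2 (Regret-Capacity).** *For the Gaussian and Poisson channels,*

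$$\operatorname{minimax}(\Lambda)=\sup_w I(\Theta;Y^T),\tag{3}$$

*where $\Theta\sim w$ and $w$ ranges over all priors on $\Lambda$.*

**Theorem 3 (Minimax Filter).** *If $w^*$ attains the supremum in (3) and $Q^*=\int P_\theta\,w^*(d\theta)$, then $f_{Q^*}$ is a minimax filter.*

As in [1], this statement presupposes that $f_{Q^*}$ exists. We need only $\mathbb E_{Q^*}[\,|\xi|\mid Z]<\infty$ almost surely.

**Theorem 4 (Attainment).** *Suppose that $\mathcal P$ is tight on the Skorokhod space and that $\|X\|_1=\int_0^T|X_t|\,dt$ is uniformly integrable over $\mathcal P$. Suppose also that the output laws $K(x)=P_{Y^T|X^T=x}$ are mutually absolutely continuous, and continuous in $x$ in total variation. Then the infimum in (2) is a minimum.*

### C. Discussion

Theorems 2 and 3 are those of [1], with the tightness assumption removed.

Theorem 1 of [1] assumes tightness and asserts the outer equality in (2) with a minimum over $\operatorname{conv}(\operatorname{cl}\mathcal P)$. Its proof treats this set as compact and the regret as lower semicontinuous in $Q$. Both claims can fail, and so can the conclusion. Example A shows that finite mixtures are insufficient, even for the Gaussian channel. Example B shows that the minimum can fail to exist even over $\overline{\mathcal Q}$. Both changes made in (2) are therefore forced.

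Theorems 3 and 4 restore the minimum. The latter applies to tight classes with $\sup_\theta\mathbb E_\theta\, l(\xi,\hat x_0)<\infty$ in the Gaussian channel, and in the Poisson channel when $\inf\mathcal X>0$.

The proof of Theorem 1 uses only the joint law of $(\xi,Z)$ under each $\theta$. It therefore holds without change in the presence of feedback.

## IV. Proof

### A. Preliminaries

Call a weight $w$ *regular* if $\int\mathbb E_\theta[\,|\xi|+l(\xi,\hat x_0)]\,w(d\theta)<\infty$. Every finitely supported weight is regular.

For regular $w\ne0$, property (P2), applied conditionally on $Z$, shows that $f_w$ attains $r(w)$. Apply this to $w+s\delta_\theta$, where $s>0$, and write $g=f_{w+s\delta_\theta}$. Then

$$r(w+s\delta_\theta)=\int R(\theta',g)\,w(d\theta')+sR(\theta,g)\ \ge\ r(w)+s\,R(\theta,f_{w+s\delta_\theta}).\tag{4}$$

In particular, adding a point mass never lowers $r$.

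By lower semicontinuity of the loss and Fatou's lemma,

$$g_n\to g\quad P_\theta\text{-a.s.}\quad\Longrightarrow\quad R(\theta,g)\le\liminf_n R(\theta,g_n).\tag{5}$$

Choose $\theta_1,\theta_2,\dots$, with repetitions allowed, to maximize the $\mu$-measure of $S=\bigcup_k\{p_{\theta_k}>0\}$. The maximum exists because countably many sequences can be merged into one. By maximality, $P_\theta(Z\in S)=1$ for every $\theta$. This is the Halmos–Savage argument [15].

Finally, we need (1) to make sense.

**Lemma 5.** *If $C<\infty$, then the numerator of (1) converges absolutely $\mu$-a.e. for every countably supported weight, unless $l(x,\cdot)$ is constant on $J$ for every $x$.*

When every mixture has a mean, as [1] tacitly supposes, the convergence is immediate: $\int\sum_\theta w(\theta)p_\theta|f_\theta|\,d\mu\le\sum_\theta w(\theta)\,\mathbb E_\theta|\xi|<\infty$. The Appendix removes this supposition. It also disposes of the constant loss, for which Theorem 1 is trivial.

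### B. Proof of Theorem 1

An average is at most a supremum, and Bayesian filters are filters. Hence

$$C\le\operatorname{minimax}(\Lambda)\le\inf_Q\sup_\theta R(\theta,f_Q).$$

It suffices to assume $C<\infty$, fix $c>C$, and find a countable mixture whose filter has regret at most $c$ at every $\theta$.

Start from $w=0$. In stage $n=1,2,\dots$, do the following:

1. Add $2^{-n}\delta_{\theta_n}$ to $w$.
2. While some $\theta$ satisfies $R(\theta,f_{w+\delta_\theta/n})>c$, add $\delta_\theta/n$ to $w$ for one such $\theta$.

Additions of the first kind have total mass at most $1$ and do not lower $r$. By (4), each addition of the second kind raises $r$ by at least $c$ times the mass added. At all times, therefore,

$$c\,(|w|-1)\le r(w)\le C|w|,\qquad\text{so}\qquad |w|\le\frac{c}{c-C}.$$

It follows that each stage ends after finitely many additions. The weight $w_n$ at the end of stage $n$ satisfies

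$$R(\theta,f_{w_n+\delta_\theta/n})\le c\qquad\text{for every }\theta\in\Lambda.\tag{6}$$

The $w_n$ increase to a countably supported weight $w_\infty$ of finite mass.

Fix $\theta$. By Lemma 5 and dominated convergence, the numerator and denominator of (1) for $w_n+\delta_\theta/n$ converge $\mu$-a.e. to those for $w_\infty$. The limiting denominator is positive on $S$, so $f_{w_n+\delta_\theta/n}\to f_{w_\infty}$ almost surely under $P_\theta$. Now (5) and (6) give $R(\theta,f_{w_\infty})\le c$. ∎

### C. Proof of Theorems 2 and 3

We use the classical matched identity. In either channel, if $\mathbb E_Q\,l(\xi,\hat x_0)<\infty$, then

$$I(X^T;Y^T)=\mathbb E_Q\int_0^T l\big(X_t,\mathbb E_Q[X_t\mid Y^t]\big)\,dt.\tag{7}$$

See [2] for the Gaussian channel, and [3, Sec. 19.5] or [4] for the Poisson channel.

*Theorem 2.* Write $I(w)$ for $I(\Theta;Y^T)$ when $\Theta\sim w$. For a regular prior, apply (7) to the mixture and to each $P_\theta$. Since $\Theta-X^T-Y^T$ is a Markov chain,

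$$r(w)=I(X^T;Y^T)-I(X^T;Y^T\mid\Theta)=I(w).$$

Thus $C\le\sup_wI(w)$.

For an arbitrary prior $w$, let $u_k$ be its restriction to $\Lambda_k=\{\theta:\mathbb E_\theta[\,|\xi|+l(\xi,\hat x_0)]\le k\}$. These weights are regular and converge to $w$ in total variation. Lower semicontinuity of mutual information gives

$$I(w)\le\liminf_k I(u_k/|u_k|)=\liminf_k r(u_k)\le\operatorname{minimax}(\Lambda).\tag{8}$$

By Theorem 1 the last term equals $C$, which proves (3). ∎

*Theorem 3.* If $C=\infty$, every filter is minimax. Assume $C<\infty$ and fix $\theta$.

We first check, as in [9], that $f_{Q^*}$ is determined under $P_\theta$. Put $Q^s=(1-s)Q^*+sP_\theta$, and let $D$ denote relative entropy between output laws. Then

$$C\ge I\big((1-s)w^*+s\delta_\theta\big)=(1-s)\big[I(w^*)+D(Q^*\|Q^s)\big]+sD(P_\theta\|Q^s).$$

Since $I(w^*)=C$, we get $D(P_\theta\|Q^s)\le C$. Letting $s\to0$ gives $D(P_\theta\|Q^*)\le C$. Hence the density $q$ of $Z$ under $Q^*$ is positive $P_\theta$-a.s.

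Now take $w=w^*$ in (8). Then $\eta_k=C-r(u_k)$ is nonnegative and tends to $0$. Put $s_k=\sqrt{\eta_k}+1/k$ and $g_k=f_{u_k+s_k\delta_\theta}$. Every weight $v$ satisfies $r(v)\le|v|\operatorname{minimax}(\Lambda)=C|v|$, so (4) yields

$$R(\theta,g_k)\le\frac{C(1+s_k)-r(u_k)}{s_k}\le C+\sqrt{\eta_k}.$$

With expectations taken under $\Theta\sim w^*$, conditional dominated convergence gives

$$g_k=\frac{q\,\mathbb E[\xi\mathbf 1_{\{\Theta\in\Lambda_k\}}\mid Z]+s_kp_\theta f_\theta}{q\,\mathbb P(\Theta\in\Lambda_k\mid Z)+s_kp_\theta}\longrightarrow f_{Q^*}\qquad\mu\text{-a.e. on }\{q>0\}.$$

By (5), $R(\theta,f_{Q^*})\le C$. ∎

### D. Proof of Theorem 4

Assume $C<\infty$, since otherwise any $P_\theta$ attains the infimum. Take countable mixtures $Q_n$ with $\sup_\theta R(\theta,f_{Q_n})\le C+1/n$. Tightness and uniform integrability pass to mixtures. By the theorems of Prohorov and Skorokhod [16], along a subsequence we may realize $X^{(n)}\sim Q_n$ converging almost surely to $X\sim Q\in\overline{\mathcal Q}$.

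Skorokhod convergence implies convergence in $L^1[0,T]$, so uniform integrability gives $\mathbb E\|X^{(n)}-X\|_1\to0$. The total variation norms $\Delta_n=\|K(X^{(n)})-K(X)\|\le2$ tend to $0$ almost surely.

Take $\mu$ to be the law of $Z$ for one fixed input path. Let $q_n$ and $q$ be the densities of $Z$ under $Q_n$ and $Q$. Then $q>0$ almost everywhere, and in the norm of $L^1(\mu)$,

$$\|q_n-q\|\le\mathbb E\Delta_n,\qquad T\,\|q_nf_{Q_n}-qf_Q\|\le\mathbb E\|X^{(n)}-X\|_1+\mathbb E\big[\|X\|_1\Delta_n\big].$$

Both bounds tend to $0$. Thus $f_{Q_n}\to f_Q$ almost everywhere along a further subsequence, and (5) gives $\sup_\theta R(\theta,f_Q)\le C$. ∎

## V. Examples

Both examples satisfy every hypothesis of [1, Theorem 1].

### A. Finite Mixtures Do Not Suffice

Take the Gaussian channel with $T=1$. Under $P_n$, $n\ge1$, the input is the constant $2^n$ with probability $2^{-n}$, and $0$ otherwise. The class is tight, and its closure adds only the point mass at the zero signal.

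Under any prior, the input is a function of a nonnegative integer variable with mean at most $\max_n n2^{-n}=\frac12$. Its entropy is therefore below one nat, and Theorem 2 gives $\operatorname{minimax}(\Lambda)\le1$.

Every $Q\in\operatorname{conv}(\operatorname{cl}\mathcal P)$ has bounded support, so $f_Q\le M$ for some $M$. By (7), $\operatorname{cml}(n,f_n)\le\log2$. For $2^n>M$,

$$R(n,f_Q)\ge\tfrac12\,2^{-n}(2^n-M)^2-\log2\longrightarrow\infty.$$

The two sides of the identity printed in [1] are thus at most $1$ and infinite, respectively.

### B. The Minimum Need Not Exist

Take $T=2$, $Y\equiv0$ and $l(x,a)=\frac12(x-a)^2$. For $\sigma=\pm1$ and $n\ge2$, let the input equal $\sigma(1-1/n)$ on $[0,1)$ and $V_n$ on $[1,2]$. Here $V_n=2-n$ with probability $1/n$, and $V_n=1$ otherwise. Then $\mathbb EV_n=1/n$ and $\mathbb E|V_n|<2$.

Write $(a,b)$ for the function equal to $a$ on $[0,1)$ and $b$ on $[1,2]$. A filter is a deterministic function $f$. Its regret is $\frac12\|f-m_{\sigma,n}\|_2^2$, where $m_{\sigma,n}=(\sigma(1-1/n),\,1/n)$.

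These points lie in the unit ball and accumulate at $(\pm1,0)$. So the zero filter has worst-case regret $\frac12$, while any $f$ has worst-case regret at least $\frac12(1+\|f\|_2^2)$. The zero filter is the unique minimax filter.

The closure of $\mathcal P$ is compact and adds only the point masses at the paths $(\pm1,1)$. Every $Q\in\overline{\mathcal Q}$ is a mixture of members of this closure, each of which has positive mean on $[1,2]$. Hence $f_Q\ne0$, and no $Q$ attains the infimum in (2). Of the hypotheses of Theorem 4, only uniform integrability fails here.

## VI. Conclusions

Adding mass to a source of regret above $c$ raises the Bayes regret at rate at least $c$, whereas the Bayes regret never exceeds $C$ times the total mass. This observation shows that Bayesian filters with countable priors approach the minimax regret, for every dominated class and every loss satisfying (P1)–(P3). The matched information-estimation identity then turns the value into a capacity. Tightness matters only for attaining the infimum, and it is not sufficient for that by itself.

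## Appendix: Proof of Lemma 5

*Coercive loss.* Suppose that, for every $x$, $l(x,a)\to\infty$ as $|a|\to\infty$ in $J$. This holds vacuously if $J$ is bounded, and it holds in both channel models. Using regular conditional laws, put

$$\rho_\theta(z,a)=\mathbb E_\theta\big[l(\xi,a)-l(\xi,f_\theta(z))\mid Z=z\big]\ge0.$$

For a finite subset $F$ of the support of $w$, let $f_F$ be the filter of $w|_F$. By (P2), $f_F(z)$ attains

$$\Phi_F(z)=\min_a\sum_{\theta\in F}w(\theta)p_\theta(z)\rho_\theta(z,a).$$

The function $\Phi_F$ increases with $F$, and $T\int\Phi_F\,d\mu=r(w|_F)\le C|w|$. By monotone convergence, $\sup_F\Phi_F<\infty$ almost everywhere. Also $\sum_\theta w(\theta)p_\theta<\infty$ almost everywhere.

Fix a point $z$ where both are finite, and a $\theta_0$ with $w(\theta_0)p_{\theta_0}(z)>0$. If there is no such $\theta_0$, the series vanishes at $z$. The numbers $\rho_{\theta_0}(z,f_F(z))$ are bounded over $F\ni\theta_0$. By Fatou's lemma $\rho_{\theta_0}(z,\cdot)$ is coercive, so the $f_F(z)$ are bounded as well. By (1), the finite sums $\sum_{\theta\in F}w(\theta)p_\theta(z)f_\theta(z)$ are then bounded over all $F\ni\theta_0$. This is absolute convergence.

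*Noncoercive loss.* By symmetry, suppose that $\sup\mathcal X=\infty$ and that some $l(x,\cdot)$ does not tend to infinity at $+\infty$. Being convex and minimal at $x$, it is constant on $[x,\infty)$.

We use the following observation. If $y<a<y'$ with $y,y'\in\mathcal X$, and one of $l(y,\cdot)$, $l(y',\cdot)$ is constant near $a$, then $a$ minimizes the other. Indeed, by (P2) the point $a$ minimizes a strict convex combination of the two, and a local minimum of a convex function is global.

Given $y\in\mathcal X$, take any $y'\in\mathcal X$ above both $x$ and $y$. The observation shows first that $l(y',\cdot)$ is constant on $(x,y')$, and then that $l(y,\cdot)$ is minimal on $(\max(x,y),y')$. As $y'$ is arbitrary, every $l(y,\cdot)$ is constant on $[y,\infty)$. Applying the observation to pairs $y''<y$ in $\mathcal X$ shows that $l(y,\cdot)$ is also minimal on $(y'',y)$. It is therefore constant on the interior of $J$, and on all of $J$ by lower semicontinuity. ∎

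In this last case every $J$-valued filter has zero regret. The filter of the weight $\sum_k2^{-k}(1+\mathbb E_{\theta_k}|\xi|)^{-1}\delta_{\theta_k}$ then proves Theorem 1.
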